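\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks\numberwithin{equation}{section}

\begin{document}

\title[Critical stability of 2D inhomogeneous flows]{Two dimensional flows in the three dimensional inhomogeneous Navier--Stokes system: stability in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two dimensional finite energy solutions of the inhomogeneous Navier--Stokes system with merely bounded density are globally stable under small three dimensional perturbations. For moderate density contrast all assumptions are scaling invariant: the plane velocity is any $L_2$ field, the density perturbation is small in $L_\infty$ only, and the velocity perturbation lies in a scale of spaces that stops just short of $BMO^{-1}$. At this endpoint the Koch--Tataru estimate fails. For arbitrary contrast we prove stability under perturbations in $\dot B^{1/2}_{2,\infty}$. If the plane velocity has some regularity, density perturbations of large amplitude are allowed too. In all cases the solutions are unique.
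\end{abstract}
\maketitle

\section{Introduction}

Large global solutions of the three dimensional Navier--Stokes equations are known mainly near flows with a symmetry, and the simplest such flows are two dimensional. For constant density their stability is well understood, even in critical spaces \cite{G,I,CG,Mu}. We study the same question for the inhomogeneous system
\begin{equation}\label{INS}
\textrm{(INS)}\;\begin{cases}
\partial_t\rho+v\cdot\nabla\rho=0,\\
\rho(\partial_tv+v\cdot\nabla v)-\Delta v+\nabla P=0,\qquad \divg v=0,\\
(\rho,v)|_{t=0}=(\rho_0,v_0),
\end{cases}\qquad\text{in }\R^+\times\R^3 .
\end{equation}

Let $\sigma_0$ be a bounded density on $\R^2$, bounded away from zero, and let $V_0\in L_2(\R^2;\R^3)$ be divergence free. These data generate a global finite energy solution $(\sigma,V,\Pi)$ of \eqref{INS} that depends only on $t$ and $x_{\rm h}=(x_1,x_2)$. It is the limit of the smooth solutions with mollified data. The pair $(\sigma,V_{\rm h})$ is unique by \cite{HSWZ}, and the third component of $V$ solves a linear equation. Put $\bar D=\partial_t+V\cdot\nabla$ and $A=\bar DV$. The perturbation $h=\rho-\sigma$, $w=v-V$ satisfies
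\begin{equation}\label{pert}
\begin{cases}
\bar Dh=-\divg(\rho w),\\
\rho(\partial_tw+v\cdot\nabla w+w\cdot\nabla V)-\Delta w+\nabla(P-\Pi)=-hA,\qquad\divg w=0.
\end{cases}
\end{equation}

Mucha, Xue and Zheng \cite{MXZ} proved global stability when $\sigma\equiv1$ and $V_0\in L_2\cap\dot B^{4-2/p}_{p,p}$, $p>3$, provided that
\begin{equation}\label{old}
\|\rho_0-1\|_{L_2\cap L_\infty}+\|v_0-V_0\|_{L_2\cap\dot B^{2-2/p}_{p,p}}
\end{equation}
is small. Their threshold is doubly exponential in $\|V_0\|_{L_2}^4$ and involves a higher norm of $V_0$. Other large solutions, varying slowly in one direction, were built in \cite{CPZ,CZ}. Since then the theory of bounded densities, begun in \cite{DM,PZZ}, has reached critical regularity for plane flows \cite{D25,HSWZ} and for \emph{small} three dimensional flows \cite{Z,HSWZ,HSWZZ,DV}. We know of no such result near large plane flows.

Fix $2<q\le3$. Functions of $(t,x)$ are extended by zero to $t<0$. With $Q=(t_0-r^2,t_0+r^2)\times B(x_0,r)$ ranging over all parabolic cylinders, set
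\[
\|f\|_{\cM}=\sup_Q r^{1-5/q}\|f\|_{L_q(Q)},\qquad \|f\|_{\cM(I)}=\|f1_{t\in I}\|_{\cM},\qquad \|m\|_{\cE}=\|e^{t\Delta}m\|_{\cM}.
\]
For $q=2$ the space $\cE$ would be $BMO^{-1}$. Let $\PP$ be the Leray projector, and put
\[
Sf(t)=\int_0^te^{(t-s)\Delta}f(s)\,\dd s,\qquad \cT=\partial_tS\PP,\qquad \cB=S\PP\divg .
\]
Following \cite{HSWZZ}, we prescribe the momentum $m_0=\PP(\rho_0v_0)$ and use Duhamel's formula for $\PP(\rho v)$. Thus a \emph{mild solution} is a pair in which $\rho$ is a bounded weak solution of the continuity equation with datum $\rho_0$, and
\begin{equation}\label{mild}
v=e^{t\Delta}m_0-\cT\big((\rho-1)v\big)-\cB(\rho v\otimes v).
\end{equation}

Our first result is entirely scaling invariant.

\begin{theorem}\label{thm1}
There are $c_0,\theta>0$ depending only on $q$, and for each $R>0$ there are $\eps_0,C_R>0$ depending only on $q$ and $R$, with the following property. Let $\|\sigma_0-1\|_{L_\infty}\le c_0$ and $\|V_0\|_{L_2(\R^2)}\le R$. Let $m_0$ be divergence free, and assume
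\[
\eps:=\|\rho_0-\sigma_0\|_{L_\infty(\R^3)}+\|m_0-\PP(\sigma_0V_0)\|_{\cE}\le\eps_0 .
\]
Then (INS) has a global mild solution with
\begin{equation}\label{t1}
\|v-V\|_{\cM}\le C_R\eps,\qquad \sqrt t\,\|(v-V)(t)\|_{L_\infty}+t\|\nabla(v-V)(t)\|_{L_\infty}\le C_R\eps^\theta .
\end{equation}
It is the only mild solution such that $|\rho-1|\le2c_0$, $v\in\cM(0,T)$ and $\sqrt t\,v\in L_\infty((0,T)\times\R^3)$ for all $T<\infty$, and $\lim_{T\to0}\|v\|_{\cM(0,T)}\le c_0$.

If $\sigma_0\equiv1$, then $C_R$ and $1/\eps_0$ can be taken of the form $\exp(C(1+R^4))$.
\end{theorem}

The space $\cE$ contains the Morrey space $M$ with norm $\sup_{x,r}r^{-1/2}\|f\|_{L_2(B(x,r))}$. Indeed, $\|e^{t\Delta}f\|_M+\sqrt t\|e^{t\Delta}f\|_{L_\infty}\le C\|f\|_M$ and $q<4$. Since $\PP$ is bounded on $M$, the theorem applies whenever
\[
\|\rho_0-\sigma_0\|_{L_\infty}+\|v_0-V_0\|_{M}
\]
is small in terms of $\|V_0\|_{L_2}$. The space $M$ contains $\dot H^{1/2}$, $L_3$, $L_{3,\infty}$ and $L_\infty(\R_{x_3};L_2(\R^2))$. So all data admitted in \cite{MXZ} are covered, no regularity of $V_0$ is needed, and neither perturbation has to decay in $x_3$.

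By H\"older's inequality, $\cE$ also contains $\dot B^{-1+3/p}_{p,\infty}$ if $p>3$ and $q(1-3/p)<2$. Every finite $p$ is reached with $q$ close to $2$. The theorem is therefore new even for $V=0$: the solutions constructed in \cite{HSWZZ} for $3<p<\infty$ were shown there to be unique only for $p<6$.

Our second result allows any density contrast. Write $\|f\|_{\infty,2}=\operatorname{ess\,sup}_{x_{\rm h}}\|f(x_{\rm h},\cdot)\|_{L_2(\R)}$.

\begin{theorem}\label{thm2}
For all $0<\rho_*\le\rho^*$ and $R>0$ there are $\eps_0,C>0$ with the following property. Let $\rho_*\le\sigma_0,\rho_0\le\rho^*$, let $h_0=\rho_0-\sigma_0$, and let $w_0=v_0-V_0\in\dot B^{1/2}_{2,\infty}(\R^3)$ be divergence free. Assume one of the following:
\begin{itemize}
\item[(a)] $\|V_0\|_{L_2}\le R$, $h_0=0$, and $\eps:=\|w_0\|_{\dot B^{1/2}_{2,\infty}}\le\eps_0$;
\item[(b)] $\|V_0\|_{H^{1/2}}\le R$ and $\eps:=\|w_0\|_{\dot B^{1/2}_{2,\infty}}+\|h_0\|_{\infty,2}\le\eps_0$;
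\item[(c)] $\|V_0\|_{H^2}\le R$ and $\eps:=\|w_0\|_{\dot B^{1/2}_{2,\infty}}+\|h_0\|_{L_2(\R^3)}\le\eps_0$.
\end{itemize}
Then (INS) has a global solution such that $w=v-V$ and $z=w-e^{t\Delta}w_0$ satisfy
\begin{gather}
\|z(t)\|_{L_2}^2+\int_0^t\|\nabla z\|_{L_2}^2\,\dd s\le C\eps^2\sqrt t,\label{t2}\\
t^{1/4}\|\nabla w(t)\|_{L_2}\le C\eps,\qquad\sqrt t\,\|w(t)\|_{L_\infty}\le C\eps^{1/2}.\label{t3}
\end{gather}
It is the only distributional solution with $\rho_*\le\rho\le\rho^*$ and $\partial_tw\in L_{2,\rm loc}((0,\infty);L_2)$ such that, on bounded time intervals, $\sqrt t\,v$ is bounded and the left side of \eqref{t2} is $O(\sqrt t)$.
\end{theorem}

In case (c) the $L_\infty$ smallness in \eqref{old} has disappeared. This gives density patches with arbitrary jump.

\begin{proposition}\label{patch}
Let $\rho_1,\rho_2>0$, $V_0\in H^2(\R^2)$, and $\rho_0=\rho_11_{\mathcal D}+\rho_21_{\R^3\setminus\mathcal D}$ with $\mathcal D$ measurable. If $|\mathcal D|+\|v_0-V_0\|_{\dot B^{1/2}_{2,\infty}}$ is small in terms of $\rho_1$, $\rho_2$ and $\|V_0\|_{H^2}$, then Theorem \ref{thm2} applies with $\sigma_0=\rho_2$. At all times $\rho(t)$ is a patch with the same values and the same volume.
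\end{proposition}

For constant density, Koch and Tataru \cite{KT} reached $BMO^{-1}$, with the bound $\sqrt t\|v(t)\|_{L_\infty}\le C\|v_0\|_{BMO^{-1}}$. For variable density, global existence is known for small $BMO^{-1}$ data in $L_2$ with $\rho_0\in C^2$, under a threshold depending on these two extra norms \cite{HNS}. The next statement shows that the Koch--Tataru bound itself is destroyed by arbitrarily small analytic variations of the density. In this sense the restriction $q>2$ is sharp.

\begin{proposition}\label{endpoint}
Let $\rho_0=\sigma_0=1+\alpha\cos x_1$ with $0<\alpha\le c_0$, and let $V_0=0$. For all $\delta,N>0$ there is a datum $m_0\in L_2$, admissible in Theorem \ref{thm1}, such that $\|m_0\|_{BMO^{-1}}\le\delta$ and $\sup_t\sqrt t\|v(t)\|_{L_\infty}>N\|m_0\|_{BMO^{-1}}$.
\end{proposition}

The velocities here are not in $L_1(0,T;\mathrm{Lip})$, and a difference of two rough densities is small only in a weak sense. We write such a difference as $\divg\xi$, where $\xi$ is transported as a vector field. The idea of estimating it in a negative norm, with a tolerable loss near $t=0$, comes from \cite{HSWZ,HSWZZ}. For Theorem \ref{thm1} we work in parabolic Morrey spaces, used for constant density in \cite{LR}. The new point is the identity \eqref{key}, which puts all terms containing $\xi$ in conservative form. It closes the difference estimate in the critical norm and yields both stability and uniqueness. For Theorem \ref{thm2} we prove an energy bound for $z$ and then differentiate \eqref{pert} along the plane flow. This avoids the $L_2$ norm of $hA$, which need not be finite. The time-weighted estimates of material derivatives follow the method of \cite{Hoff,PZZ,D25}.

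Physically, the results say that a plane flow of a mixture remains nearly plane for all times, whatever its energy and its density contrast. It also withstands drops of a much heavier or lighter fluid if their total volume is small. We do not prove the natural common extension of the two theorems, in which the contrast is arbitrary, $V_0$ is only in $L_2$, and $h_0$ is small only in $L_\infty$. Vacuum is not treated either. Proposition \ref{endpoint} disproves an estimate, not global existence in $BMO^{-1}$.

Section \ref{s2} collects linear estimates and facts about flows. Sections \ref{s3} and \ref{s4} prove Theorems \ref{thm1} and \ref{thm2}. The Appendix contains the two dimensional estimates and the proof of Proposition \ref{endpoint}.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_p$ for spatial $L_p$ norms, taken over $\R^2$ for plane fields, and use the convention $\divg(a\otimes b)=\partial_j(a_jb)$. The parabolic maximal function of $f$ is $f^*$.

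\subsection{Linear estimates}
To a cylinder $Q$ attach the weight
\[
\omega_Q(t,x)=\Big(1+\frac{|x-x_0|+|t-t_0|^{1/2}}r\Big)^{-\gamma},\qquad\gamma=4-\frac q2 .
\]
Since $q>2$, we have $5-q<\gamma<3$. The first inequality and a dyadic decomposition give
\begin{equation}\label{equiv}
\|f\|_\cM\simeq\sup_Qr^{1-5/q}\|f\|_{L_q(\omega_Q)}.
\end{equation}

\begin{lemma}\label{lin}
\begin{enumerate}
\item For $1<p<\infty$ the operators $\PP$, $\partial_tS$, $\nabla^2S$, $\cT$ and $f\mapsto f^*$ are bounded on $L_p(\omega_Q)$, uniformly in $Q$. They are also bounded on $\cM$.
\item $\|\cB F\|_\cM\le C\||F|^{1/2}\|_\cM^2$. In particular $\|\cB(f\otimes g)\|_\cM\le C\|f\|_\cM\|g\|_\cM$.
\item If $f$ is supported in a time interval $J$ of length $r^2$, then $|Sf|+r|\nabla Sf|\le Cr^2f^*$ on $J$.
\item If $f,|F|^{1/2}\in\cM$ and $\partial_tf+\divg F=0$ in $\mathcal D'(\R^4)$, then $\cT f+\cB F=0$.
\end{enumerate}
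\end{lemma}

\begin{proof}
As $\gamma<3$, $\omega_Q$ is a parabolic Muckenhoupt $A_1$ weight, and each $\omega_Q(t,\cdot)$ is an $A_1$ weight on $\R^3$, with uniform constants. So (1) follows from weighted Calder\'on--Zygmund theory and \eqref{equiv}.

For (2) we use Hedberg's argument, as in \cite{LR}. The kernel of $\cB$ is $O((|x|+\sqrt t)^{-4})$. Put $N=\||F|^{1/2}\|_\cM^2$, so that $\int_Q|F|\le Cr^3N$. Splitting the kernel at distance $r$ gives $|\cB F|\le C(rF^*+N/r)$ for all $r$, hence $|\cB F|^2\le CNF^*$. Now apply (1) with $p=q/2$.

Part (3) follows from the Gaussian bounds. For (4), test the equation with $S^*\PP\varphi$, $\varphi\in C_c^\infty$, cut off at $|x|\sim L$. This function and its time derivative are $O(|x|^{-3})$, and its gradient is $O(|x|^{-4})$. All integrals converge, and the cut-off error is $O(1/L)$.
\end{proof}

Let $[f]_t$ be the supremum over $x$ of the $W^{2,1}_6((\frac12,1)\times B(0,1))$ norm of $(s,y)\mapsto\sqrt t f(ts,x+\sqrt ty)$. In $W^{2,1}_6$ both $f$ and $\nabla f$ are H\"older continuous. Interpolation therefore gives, for some $\theta>0$,
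\begin{equation}\label{interp}
\sqrt t\|f(t)\|_\infty+t\|\nabla f(t)\|_\infty\le C\|f\|_{\cM(0,t)}^\theta[f]_t^{1-\theta}.
\end{equation}

\begin{lemma}\label{reg}
There is $c_1>0$ with the following property. On $(0,T)$ let $\divg b=0$, $\sqrt t\|b\|_\infty\le K$ with $K\ge1$, $\partial_t\rho+\divg(\rho b)=0$, and $|\rho-1|\le c_1$. If $b,v\in\cM(0,T)$ and
\begin{equation}\label{linmild}
v=e^{t\Delta}m_0-\cT((\rho-1)v)-\cB(\rho b\otimes v),
\end{equation}
then
\[
\sup_{t\le T}[v]_t+\|t(\partial_tv+b\cdot\nabla v)\|_{\cM(0,T)}\le CK^C\|v\|_{\cM(0,T)}.
\]
\end{lemma}

\begin{proof}
Fix $t\le T$ and let $J=(t-r^2,t)$ with $r=c_1\sqrt t/K$. Rescale so that $r=1$; then $|b|\le2c_1$ on $J$. Let $\chi(t)$ be smooth and vanish near the left end of $J$. Multiply the heat equation satisfied by $\PP(\rho v)$ by $\chi$. We find that $u=\chi v$ solves, on $J$,
\begin{equation}\label{cut}
u+\cT((\rho-1)u)+\cB(\rho b\otimes u)=S\PP(\chi'\rho v).
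\end{equation}
By Lemma \ref{lin}(1),(3), for small $c_1$ this equation has only one solution in $L_q(\omega_Q)$. By the same lemma, the equation
\[
u=S\PP\big(\chi'\rho v-(\rho-1)\partial_tu-\rho b\cdot\nabla u\big)
\]
is solved by a Neumann series in $W^{2,1}_p(\omega_Q)$, for $p\in\{q,6\}$, whenever $\chi'v\in L_p(\omega_Q)$. Its solution satisfies \eqref{cut}, because the continuity equation gives
$\partial_t((\rho-1)u)+\divg(\rho b\otimes u)=(\rho-1)\partial_tu+\rho b\cdot\nabla u$. Hence, with norms taken over $J\times\R^3$,
\begin{equation}\label{loc}
\|\chi v\|_{W^{2,1}_p(\omega_Q)}\le C\|\chi'v\|_{L_p(\omega_Q)}.
\end{equation}

Take $p=q$. Undo the scaling and sum the $q$-th powers over a cover of $(0,T)$ by the upper halves of intervals $J$ with bounded overlap. By \eqref{equiv} this gives the bound for $t(\partial_tv+b\cdot\nabla v)$.

Next let $Q$ have radius $1$ and be centered in $J\times\R^3$. On unit cubes $W^{2,1}_q\subset L_6$. Summing over such cubes, and using $6\ge q$, we get $\|\chi v\|_{L_6(\omega_Q)}\le C\|v\|_{\cM(0,T)}$. So \eqref{loc} applies with $p=6$ and a second cut-off, supported where $\chi=1$. Finally, $(t/2,t)\times B(x,\sqrt t)$ is covered by $CK^5$ cylinders on which this estimate holds.
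\end{proof}

\subsection{The Lagrangian flow}
Let $K\ge1$. A divergence free field $U$ is \emph{$K$-admissible} on $(0,T)$ if
\[
\sqrt t\|U(t)\|_\infty\le K,\qquad\exp\int_s^t\|\nabla U\|_\infty\,\dd\tau\le K(t/s)^{1/8}\qquad(0<s<t<T).
\]
Let $X(s;t,x)$ be the position at time $s$ of the trajectory passing through $x$ at time $t$. As $s\to0$, $X(s;t,\cdot)$ converges uniformly to a measure preserving map $X(0;t,\cdot)$. Given a field $f$, put
\begin{equation}\label{xi}
\xi(t,x)=-\int_0^t\big(f(s)\cdot\nabla X(t;s,\cdot)\big)(X(s;t,x))\,\dd s .
\end{equation}
Then
\begin{equation}\label{xibd}
(\partial_t+U\cdot\nabla)\xi=\xi\cdot\nabla U-f,\qquad|\xi(t,x)|\le K\int_0^t(t/s)^{1/8}|f(s,X(s;t,x))|\,\dd s .
\end{equation}

\begin{lemma}\label{flow}
Let $U$ be $K$-admissible on $(0,T)$.
\begin{enumerate}
\item If $\vartheta$ and $\sqrt tf$ are bounded, $\partial_t\vartheta+\divg(\vartheta U)=-\divg f$, and $\vartheta(0)=0$, then $\vartheta=\divg\xi$.
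\item The only bounded solution of the continuity equation with datum $\rho_0$ is $\rho_0\circ X(0;t,\cdot)$.
\item $\|\xi/t\|_{\cM(0,T)}\le C(K)\|f\|_{\cM(0,T)}$. If $f=0$ for $t<T/(1+\tau)$, where $\tau\le1$, then $C(K)$ can be replaced by $C(K)\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\phi\in C_c^\infty$ let $\phi_s=\phi\circ X(t;s,\cdot)$. Then
\[
\int\vartheta(t)\phi=\int\vartheta(s)\phi_s+\int_s^t\!\!\int f\cdot\nabla\phi_\tau\,\dd\tau .
\]
The function $\vartheta(s)$ is the divergence of a field of size $O(\sqrt s)$, and $\|\nabla\phi_s\|_1=O(s^{-1/8})$. So the first term on the right tends to $0$ as $s\to0$. The second tends to $-\int\xi\cdot\nabla\phi$.

(2) Uniqueness is (1) with $f=0$. For existence, start the transport at time $s$ and let $s\to0$.

(3) Put $\Psi_\lambda(t,x)=(\lambda t,X(\lambda t;t,x))$. By \eqref{xibd}, $|\xi|/t\le K\int_0^1\lambda^{-1/8}|f\circ\Psi_\lambda|\,\dd\lambda$. The map $\Psi_\lambda$ multiplies measure by $\lambda$. Trajectories move by at most $2K|t-t'|^{1/2}$ between times $t'$ and $t$, and $X(\lambda t;t,\cdot)$ is $K\lambda^{-1/8}$-Lipschitz. Hence $\Psi_\lambda$ sends a cylinder of radius $r$ into one of radius $CK^2\lambda^{-1/8}r$, and
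\[
\|f\circ\Psi_\lambda\|_\cM\le C(K)\lambda^{-\frac1q-\frac18(\frac5q-1)}\|f\|_\cM .
\]
Since $\frac18+\frac1q+\frac18(\frac5q-1)<1$, the integral in $\lambda$ converges. In the last case only $\lambda>1/(1+\tau)$ contributes.
\end{proof}

\section{Proof of Theorem \ref{thm1}: stability with moderate density contrast}\label{s3}

\subsection{A priori estimates}

\subsubsection{Estimates for the two dimensional flow}
Put $A_k=\bar D^kV$, so that $A_0=V$ and $A_1=A$. The next lemma is proved in the Appendix.

\begin{lemma}\label{2d}
Let $\rho_*\le\sigma_0\le\rho^*$ and $\|V_0\|_2\le R$. There is a function $\kappa(t)\ge0$, constant on each interval $(2^j,2^{j+1}]$, such that, with $C$ depending only on $\rho_*,\rho^*,R$ and $k\ge0$,
\begin{gather}
\|V(t)\|_2+\int_0^\infty\kappa^2\,\frac{\dd t}t\le C,\qquad\sqrt t\|V\|_\infty\le C\kappa^{1/2},\label{2d1}\\
t^{k+1-\frac1r}\|\nabla A_k\|_r+t^{k+\frac32-\frac1r}\|A_{k+1}\|_r\le C\kappa\qquad(2\le r\le\infty),\label{2d2}\\
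t^{k+\frac32-\frac1r}\|\nabla^2A_k\|_r\le C\kappa\qquad(2\le r\le4).\label{2d3}
\end{gather}
Moreover,
\begin{equation}\label{2d4}
t^{3/4}\|A_1\|_r+t^{7/4}\|A_2\|_r\le C
\end{equation}
holds with $r=2$ if $\|V_0\|_{H^{1/2}}\le R$, and with $r=\infty$ if $\|V_0\|_{H^2}\le R$.
\end{lemma}

In particular $\kappa$ is bounded, $\kappa(t)\to0$ as $t\to0$, and for every $\delta>0$
\begin{equation}\label{kappa}
\int_s^t(\kappa+\kappa^2)\frac{\dd\tau}\tau\le C+C\sqrt{\log(t/s)}\le C_\delta+\delta\log(t/s).
\end{equation}
So there is $K=K(\rho_*,\rho^*,R)$ such that $V+u$ is $K$-admissible whenever $\divg u=0$ and $\sqrt t\|u\|_\infty+t\|\nabla u\|_\infty\le\frac1{16}$.

For plane fields H\"older's inequality gives $\|f\|_{\cM(I)}\le C\|f\|_{L_4(I\times\R^2)}$. In the setting of Theorem \ref{thm1}, the energy and Ladyzhenskaya inequalities and \eqref{2d2} yield
\begin{equation}\label{VM}
\|V\|_{L_4(\R^+\times\R^2)}\le CR,\qquad\|tA\|_{\cM(I)}\le C_R\sup_I\kappa^{1/2},
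\end{equation}
where $C$ is absolute. On fields independent of $x_3$ the operators $\cT$ and $\cB$ reduce to their plane versions. Hence $(\sigma,V)$ is a mild solution with momentum $\PP(\sigma_0V_0)$.

\subsubsection{The perturbed system in conservative form}
In the next statement $(\varsigma,U)$ will be either the plane solution or the solution of Theorem \ref{thm1}. We write $\dot U=\partial_tU+U\cdot\nabla U$.

\begin{proposition}\label{diff}
Let $(\varsigma,U)$ be a mild solution on $(0,T)$ with data $(\varsigma_0,n_0)$. Assume that $U$ is admissible, $t\nabla U$ is bounded, and $U,t\dot U\in\cM(0,T)$. Let $b=U+u\in\cM(0,T)$ be divergence free, with $\sqrt t\,b$ bounded. Let $\rho$ be a bounded solution of the continuity equation with velocity $b$ and datum $\rho_0$, and let $v\in\cM(0,T)$ solve \eqref{linmild}.

Using the flow of $U$, put $h^\flat=(\rho_0-\varsigma_0)\circ X(0;t,\cdot)$, and define $\xi$ by \eqref{xi} with $f=\rho u$. Put $g=\xi\cdot\nabla U$. Then $w=v-U$ satisfies
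\begin{equation}\label{key}
w=e^{t\Delta}(m_0-n_0)-\cT\big((\rho-1)w+h^\flat U-g\big)-\cB\big(\rho b\otimes w+h^\flat U\otimes U+\xi\otimes\dot U-U\otimes g\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{flow}, $\rho-\varsigma=h^\flat+\vartheta$ with $\vartheta=\divg\xi$ bounded, and $\xi/t,\,g\in\cM(0,T)$. Subtracting the two integral equations gives
\[
w=e^{t\Delta}(m_0-n_0)-\cT\big((\rho-1)w+(h^\flat+\vartheta)U\big)-\cB\big(\rho b\otimes w+\rho u\otimes U+(h^\flat+\vartheta)U\otimes U\big).
\]
By \eqref{xibd}, for $t>0$ and $j=1,2,3$,
\[
\partial_t(\xi_jU)+\partial_k(U_k\xi_jU)=(g_j-\rho u_j)U+\xi_j\dot U .
\]
All terms are locally integrable up to $t=0$, and so is $\xi_jU/t$. The identity therefore holds across $t=0$. Apply $\partial_j$, and use $\partial_j(\xi_jU)=\vartheta U+g$ and $\partial_j(U_k\xi_jU)=\vartheta U_kU+g_kU+U_kg$. We obtain
\[
\partial_t(\vartheta U+g)+\divg\big(\vartheta U\otimes U+\rho u\otimes U+U\otimes g-\xi\otimes\dot U\big)=0 .
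\]
Lemma \ref{lin}(4) now eliminates $\vartheta$ and gives \eqref{key}.
\end{proof}

\subsection{Global existence and uniqueness}
The small constants $c_0\le c_1/2$ and $\eta$ depend only on $q$. After them we choose $\tau\le1$ and $\Lambda\ge2$ in terms of $R$, and finally $\eps_0\le c_0$.

\smallskip
{\bf Step 1: a norm adapted to $V$.}
By \eqref{2d1}, the number of dyadic intervals on which $\kappa>\tau$ is at most $C_R\tau^{-2}$. With \eqref{VM}, this gives a partition $0=t_0<\dots<t_N=\infty$, with $N\le N(R,\eta,\tau)$, such that each $I_j=(t_{j-1},t_j)$ satisfies
\begin{equation}\label{part}
\|V\|_{\cM(I_j)}\le\eta,\qquad\text{and either }\ \kappa\le\tau\text{ on }I_j\ \text{ or }\ t_j\le(1+\tau)t_{j-1}.
\end{equation}
Put $\tn f=\max_j\Lambda^{-j}\|f\|_{\cM(0,t_j)}$. The operators $\cT$ and $\cB$ are causal. Splitting $V$ over the intervals $I_k$, $k\le j$, and summing a geometric series, we get for $|\rho|\le2$
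\begin{equation}\label{small}
\tn{\cT f}\le C\tn f,\qquad\tn{\cB(\rho V\otimes f)}+\tn{\cB(\rho f\otimes V)}\le C\eta\tn f .
\end{equation}

\smallskip
{\bf Step 2: an invariant set.}
Let $\mathcal K$ be the set of continuous divergence free fields $b=V+u$ on $(0,\infty)\times\R^3$ with
\[
\tn u\le\delta,\qquad\sqrt t\|u\|_\infty+t\|\nabla u\|_\infty\le\tfrac1{16}.
\]
Here $\delta$ is fixed below and will satisfy $\Lambda^N\delta\le\eta$. Each $b\in\mathcal K$ is $K$-admissible, so it transports $\rho_0$ to a unique density $\rho$, with $|\rho-1|\le2c_0$. By \eqref{small} and Lemma \ref{lin}(2), the operator
\[
f\mapsto\cT((\rho-1)f)+\cB(\rho b\otimes f)
\]
has $\tn\cdot$-norm at most $C(c_0+\eta)\le\frac12$. So \eqref{linmild} has a unique solution $v=\Phi(b)\in\cM$.

Apply Proposition \ref{diff} with $(\varsigma,U)=(\sigma,V)$. The terms of \eqref{key} that contain the data or $h^\flat$ are at most $C_R\eps$ in $\cM$. To estimate the terms containing $\xi$ on $(0,t_j)$, write $\xi=\xi'+\xi''$, where $\xi'$ is generated by $\rho u1_{(0,t_{j-1})}$ and $\xi''$ by $\rho u1_{I_j}$. By Lemma \ref{flow}(3),
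\[
\|\xi'/t\|_{\cM(0,t_j)}\le C_R\Lambda^{j-1}\tn u,\qquad\|\xi''/t\|_{\cM(0,t_j)}\le C_R\Lambda^j\tn u .
\]
Now $g=(\xi/t)\cdot t\nabla V$ and $\xi\otimes A=(\xi/t)\otimes tA$, and $\xi''$ vanishes for $t<t_{j-1}$. If $\kappa\le\tau$ on $I_j$, then on this interval $\|t\nabla V\|_{L_\infty}$ and $\|tA\|_{\cM}$ are at most $C_R\tau^{1/2}$. Otherwise Lemma \ref{flow}(3) gives an extra factor $\tau$ in the bound for $\xi''$. In both cases $w=v-V$ obeys
\[
\tn w\le C_R\eps+\tfrac12\tn w+C_R(\Lambda^{-1}+\tau^{1/2})\tn u ,
\]
with $C_R$ independent of $\tau$ and $\Lambda$. Choose $\tau$ and $\Lambda$ so that the last coefficient is at most $\frac14$, and put $\delta=4C_R\eps$. Then $\tn w\le\delta$, so $\|w\|_\cM\le\Lambda^N\delta$.

Lemma \ref{reg}, applied to $v$ and to $V$, bounds $[w]_t$ in terms of $R$. By \eqref{interp}, $w$ satisfies \eqref{t1}. Hence $\Phi(\mathcal K)\subset\mathcal K$ if $\eps_0$ is small.

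\smallskip
{\bf Step 3: the fixed point.}
For locally uniform convergence on $(0,\infty)\times\R^3$, the set $\mathcal K$ is closed and convex, and $\Phi(\mathcal K)$ is relatively compact by Lemma \ref{reg}. Let $b_n\to b$ in $\mathcal K$. Then $\rho_n\rightharpoonup^*\rho$, by Lemma \ref{flow}(2). If a subsequence of $v_n=\Phi(b_n)$ converges to $v$, then $\rho_nv_n$ and $\rho_nb_n\otimes v_n$ converge weakly to $\rho v$ and $\rho b\otimes v$, with uniform Morrey bounds. So $v$ solves \eqref{linmild}, that is, $v=\Phi(b)$. Thus $\Phi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. It is a mild solution satisfying \eqref{t1}. It belongs to the uniqueness class if $C_R\eps_0\le c_0$, because $\|V\|_{\cM(0,T)}\to0$ as $T\to0$.

\smallskip
{\bf Step 4: the explicit constants.}
If $\sigma\equiv1$, then $|h|\le\eps$ and $\xi$ is not needed. We have
\[
w=e^{t\Delta}(m_0-V_0)-\cT(hw+hV)-\cB(\rho b\otimes w+\rho u\otimes V+hV\otimes V).
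\]
Keep only the first condition in \eqref{part}, so that $N\le C(1+R^4)$, and take $\Lambda=2$. By \eqref{small},
\[
\tn w\le C(1+R)^2\eps+\tfrac12\tn w+\tfrac14\tn u .
\]
Also $\sqrt t\|V\|_\infty\le\exp(C(1+R^4))$ by \cite[Lemma 3.1]{MXZ}. The constant in Lemma \ref{reg} is polynomial in this bound. So all constants in Step 2 have the stated form.

\smallskip
{\bf Step 5: uniqueness.}
Let $(\tilde\rho,\tilde v)$ be another solution in the class, and put $\zeta=\tilde v-v$. Proposition \ref{diff} applies with $(\varsigma,U)=(\rho,v)$ and $b=\tilde v$, by Lemma \ref{reg}. It gives
\begin{equation}\label{uq}
\zeta=-\cT\big((\tilde\rho-1)\zeta-g\big)-\cB\big(\tilde\rho\tilde v\otimes\zeta+\xi\otimes\dot v-v\otimes g\big),
\end{equation}
where $\xi$ is generated by $\tilde\rho\zeta$ and $g=\xi\cdot\nabla v$.

For small $T$ the field $v$ is $1$-admissible on $(0,T)$, and both $v$ and $\tilde v$ have $\cM(0,T)$ norm at most $2c_0$. By Lemma \ref{reg} and \eqref{interp}, $t\|\nabla v\|_\infty$ and $\|t\dot v\|_{\cM(0,T)}$ are at most $Cc_0$ there. Lemma \ref{flow}(3) and \eqref{uq} then give $\|\zeta\|_{\cM(0,T)}\le Cc_0\|\zeta\|_{\cM(0,T)}$, with $C=C(q)$. So $\zeta=0$ on $(0,T)$.

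Suppose now that $\zeta=0$ on $(0,T_0)$, and let $I=(T_0,(1+s)T_0)$. By Lemma \ref{flow}(3), the terms of \eqref{uq} containing $\xi$ are $O(s)\|\zeta\|_{\cM(I)}$. Since $\tilde v$ is bounded on $I$, Lemma \ref{lin}(1),(3) shows that $\cB(\tilde\rho\tilde v\otimes\zeta)$ is $O(\sqrt s)\|\zeta\|_{\cM(I)}$. The remaining term is at most $Cc_0\|\zeta\|_{\cM(I)}$. So $\zeta=0$ on $I$ for small $s$. Hence $\zeta\equiv0$, and $\tilde\rho=\rho$ by Lemma \ref{flow}(2). \qed

\section{Proof of Theorem \ref{thm2}: stability with arbitrary density contrast}\label{s4}

In this section constants depend only on $\rho_*$, $\rho^*$ and $R$, and $\eps_0\le1$.

\subsection{A priori estimates}
We start with a Gr\"onwall lemma that tolerates a small power loss, as in \cite{HSWZZ}.

\begin{lemma}\label{gron}
There is $c_*=c_*(\rho_*)>0$ with the following property. Let $\rho\ge\rho_*$, and suppose that
\[
E(t)=\sup_{s\le t}\int\rho|z|^2(s)\,\dd x+\int_0^t\|\nabla z\|_2^2\,\dd s
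\]
is $O(\sqrt t)$ on $(0,T)$. Assume that $\mu\ge0$, $a\ge0$, and
\begin{gather}
\frac12\frac{\dd}{\dd t}\int\rho|z|^2+\|\nabla z\|_2^2\le\frac{\mu E^{1/2}+at^{1/4}}{\sqrt t}\Big(\|\nabla z\|_2+\frac{\|z\|_2}{\sqrt t}\Big),\label{gr}\\
\int_s^t(\mu+\mu^2)\frac{\dd\tau}\tau\le L+c_*\log(t/s).\label{mu}
\end{gather}
Then $E(t)\le C(L)a^2\sqrt t$.
\end{lemma}

\begin{proof}
Put $Y(t)=\int_0^t(\mu+\mu^2)E\,\dd\tau/\tau$. By \eqref{mu}, $Y=O(\sqrt t)$. Young's inequality gives $E\le C_1Y+C_1a^2\sqrt t$ with $C_1=C_1(\rho_*)$. Take $c_*=1/(4C_1)$. Gr\"onwall's lemma for $Y$ on $(s,t)$ gives
\[
Y(t)\le C(L)\Big((t/s)^{1/4}Y(s)+a^2\int_s^t(t/\tau)^{1/4}\sqrt\tau\,(\mu+\mu^2)\frac{\dd\tau}\tau\Big).
\]
The last integral is at most $C(L)\sqrt t$, by summation over dyadic intervals. Let $s\to0$.
\end{proof}

Until Subsection \ref{ex} the data are smooth, and $(h,w)$ is a solution of \eqref{pert} that belongs to $C([0,T];H^m)$ for all $m$. Put $w^L=e^{t\Delta}w_0$. By Bernstein's inequalities, used in $x_{\rm h}$ only for the second term,
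\begin{equation}\label{wL}
t^{\frac14}\big(\|\nabla w^L\|_2+\|w^L\|_{\infty,2}\big)+t^{\frac34}\|\nabla^2w^L\|_2+t^{\frac18}\|w^L\|_4+t^{\frac12}\|w^L\|_\infty+t\|\nabla w^L\|_\infty\le C\eps .
\end{equation}

By Lemma \ref{flow} with $U=V$,
\[
h=h^\flat+\divg\xi,\qquad h^\flat=h_0\circ X(0;t,\cdot),\qquad\xi=\xi_1+\xi_2,
\]
where $\xi_1$ is generated by $\rho z$ and $\xi_2$ by $\rho w^L$. The flow of $V$ acts on vertical lines by translations and preserves area in $x_{\rm h}$. So it preserves both $\|\cdot\|_2$ and $\|\cdot\|_{\infty,2}$. With $E$ as in Lemma \ref{gron}, \eqref{xibd} and \eqref{2d4} give, in each of the cases (a), (b), (c),
\begin{equation}\label{hflat}
\|\xi_1\|_2\le CtE^{1/2},\qquad\|\xi_2\|_{\infty,2}\le C\eps t^{3/4},\qquad t^{3/4}\|h^\flat A_1\|_2+t^{7/4}\|h^\flat A_2\|_2\le C\eps .
\end{equation}
This is the only place where the three cases differ.

\begin{proposition}\label{energy}
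If $\eps_0$ is small, then \eqref{t2} holds on $(0,T)$.
\end{proposition}

\begin{proof}
The field $z=w-w^L$ vanishes at $t=0$, so $E=O(t)$. It satisfies
\[
\rho\big(\partial_tz+v\cdot\nabla z+z\cdot\nabla(V+w^L)\big)-\Delta z+\nabla(P-\Pi)=-(\divg\xi)A+f,
\]
where
\[
f=(1-\rho)\Delta w^L-\rho(V+w^L)\cdot\nabla w^L-\rho w^L\cdot\nabla V-h^\flat A .
\]
By Lemma \ref{2d}, \eqref{wL} and \eqref{hflat}, we have $\|f\|_2\le C\eps t^{-3/4}$ and $t\|\nabla(V+w^L)\|_\infty\le C(\kappa+\eps)$. For $\xi_1$ use the $L_\infty$ bounds on $A$ and $\nabla A$, and for $\xi_2$ their $L_2(\R^2)$ bounds. This gives
\[
\Big|\int\xi\cdot\nabla(A\cdot z)\Big|\le C\,\frac{\kappa E^{1/2}+\eps t^{1/4}}{\sqrt t}\Big(\|\nabla z\|_2+\frac{\|z\|_2}{\sqrt t}\Big).
\]
So \eqref{gr} holds with $\mu=C(\kappa+\eps)$ and $a=C\eps$. Condition \eqref{mu} follows from \eqref{kappa}.
\end{proof}

For higher regularity we use the divergence free field
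\[
y=\bar Dw-w\cdot\nabla V .
\]
The acceleration is $\partial_tv+v\cdot\nabla v=A+G$, where
\[
G=y+H,\qquad H=w\cdot\nabla(w+2V).
\]
Put $\|f\|_{p,\rm u}=\sup_x\|f\|_{L_p(B(x,1))}$. Summation over unit cubes gives
\begin{equation}\label{uloc}
\|fg\|_2\le C\|f\|_{H^1}\|g\|_{3,\rm u}.
\end{equation}

\begin{proposition}\label{high}
Assume that $\sqrt t\|w\|_\infty\le1$ and $t^{1/4}\|\nabla w\|_2\le1$ on $(0,T]$. Rescale the solution so that a given time in $(0,T]$ becomes $1$. Then on $[\frac34,1]$
\begin{gather}
\|\nabla w\|_2+\|y\|_2+\Big(\int_{3/4}^1\|\nabla y\|_2^2\,\dd t\Big)^{1/2}\le C\eps,\qquad\|w\|_\infty\le C\eps^{1/2},\label{h1}\\
\|\nabla w\|_\infty+\|H\|_\infty+\|\nabla H\|_{3,\rm u}\le C\big(\eps^{1/4}+\|y\|_{H^1}\big).\label{h2}
\end{gather}
In particular \eqref{t3} holds on $(0,T]$.
\end{proposition}

\begin{proof}
The bounds \eqref{2d1}--\eqref{2d3}, \eqref{t2}, \eqref{wL} and \eqref{hflat} are scaling invariant. We work on $[\frac12,1]$ and put $e(t)=\eps+\|\nabla w(t)\|_2$. Then $e\le C$ and $\int e^2\,\dd t\le C\eps^2$.

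The fields $\nabla V$, $A_k$, $\nabla A_k$ ($k=1,2$) are bounded in $L_2\cap L_\infty(\R^2)$, and $\nabla^2V$ is bounded in $L_2\cap L_4(\R^2)$. Each of $w=z+w^L$ and $\xi=\xi_1+\xi_2$ is a sum of a term of size $C\eps$ in $L_2$ and a term of size $C\eps$ in $\|\cdot\|_{\infty,2}$. Together with \eqref{uloc} and \eqref{hflat}, this gives
\begin{equation}\label{tools}
\begin{gathered}
\|H\|_2+\|w\cdot\nabla V\|_{H^1}+\big\||w|(|A|+|\nabla A|+|\nabla^2V|)\big\|_2\le Ce,\\
\|\phi\cdot\nabla V\|_{H^1}\le C\|\phi\|_{H^1},\qquad\Big|\int hA_k\cdot\phi\Big|\le C\eps\|\phi\|_{H^1}\quad(k=1,2).
\end{gathered}
\end{equation}
We also have $-\Delta w+\nabla(P-\Pi)=-\rho G-hA$ with $hA$ bounded. The interior estimate for the stationary Stokes system yields
\begin{equation}\label{stokes}
\|\nabla^2w\|_{p,\rm u}\le C(1+\|G\|_{p,\rm u}),\qquad p=2,6 .
\end{equation}
In particular $\|\nabla^2w\|_{2,\rm u}+\|\nabla w\|_{6,\rm u}\le C(1+\|y\|_2)$.

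For divergence free $\phi$,
\begin{equation}\label{weak}
\int\rho G\cdot\phi+\int\nabla w:\nabla\phi+\int hA\cdot\phi=0 .
\end{equation}
The choice $\phi=y$ gives $\|y\|_2^2\le Ce\|y\|_{H^1}$, hence
\begin{equation}\label{ylow}
\|y\|_2^2\le Ce\|\nabla y\|_2+Ce^2 .
\end{equation}

Next fix $t$, and let $\phi$ solve $\bar D\phi=\phi\cdot\nabla V$ with $\phi(t)=y(t)$. This field stays divergence free. Differentiate \eqref{weak} at time $t$. With $D=\partial_t+v\cdot\nabla$, and using $\bar Dh=-\divg(\rho w)$, we get
\begin{align*}
\frac12\frac{\dd}{\dd t}\int\rho|y|^2+\|\nabla y\|_2^2={}&-\int\rho\,DH\cdot y-\int\rho G\cdot(y\cdot\nabla V+w\cdot\nabla y)\\
&-\int\nabla(w\cdot\nabla V):\nabla y-\int\nabla w:\nabla(y\cdot\nabla V)\\
&+\int(\partial_jV^k+\partial_kV^j)\,\partial_jw\cdot\partial_ky\\
&-\int\rho w\cdot\nabla(A\cdot y)-\int h\big(A_2\cdot y+A\cdot(y\cdot\nabla V)\big).
\end{align*}
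By \eqref{tools}, every term on the right except the first is at most $C(e+\|y\|_2)\|y\|_{H^1}$.

For the first term, the identity $\bar D(w\cdot\nabla f)=y\cdot\nabla f+w\cdot\nabla\bar Df$ gives
\[
DH=y\cdot\nabla(w+2V)+w\cdot\nabla\big(y+2A+w\cdot\nabla V+H\big).
\]
Since $|w|\le C$, the same bound applies to all resulting terms except three. These are estimated as follows, where $B$ runs over unit cubes:
\begin{align*}
\int|\nabla w||y|^2&\le C\|y\|_4^2\le C\|y\|_2^{1/2}\|\nabla y\|_2^{3/2},\\
\int|\nabla w|^2|y|&\le C\|\nabla w\|_2\|\nabla w\|_{3,\rm u}\|y\|_{H^1}\le Ce(1+\|y\|_2)\|y\|_{H^1},\\
\int|w|^2|\nabla^2w||y|&\le C\|\nabla^2w\|_{2,\rm u}\sum_B\|w\|_{L_6(B)}^2\|y\|_{L_6(B)}\le Ce^2(1+\|y\|_2)\|y\|_{H^1}.
\end{align*}
In the last line we used $(\sum_B\|w\|^4_{L_6(B)})^{1/4}\le C(\|z\|_{H^1}+\|w^L\|_{W^1_4})\le Ce$. As $e\le C$, we arrive at
\[
\frac{\dd}{\dd t}\int\rho|y|^2+\|\nabla y\|_2^2\le C(\|y\|_2^2+e^2).
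\]
Multiply by $\chi^2$, where $\chi=t-\frac12$. By \eqref{ylow}, $C\chi\|y\|_2^2\le\frac12\chi^2\|\nabla y\|_2^2+C'e^2$. Integration in time gives the bounds on $y$ in \eqref{h1}.

From $\bar Dw=y+w\cdot\nabla V$ we get $\frac{\dd}{\dd t}\|\nabla w\|_2^2\le Ce(\|\nabla y\|_2+e)$. Together with $\int e^2\le C\eps^2$, this gives $\|\nabla w\|_2\le C\eps$.

Now $\|w\|_6\le C\eps$ and $\|\nabla^2w\|_{2,\rm u}\le C$. The Gagliardo--Nirenberg inequality on unit balls gives $\|w\|_\infty\le C\eps^{1/2}$. By \eqref{stokes}, $\|\nabla^2w\|_{6,\rm u}\le C(1+\|y\|_{H^1})$, and interpolation gives
\[
\|\nabla w\|_\infty\le C\eps^{1/4}(1+\|y\|_{H^1})^{3/4}.
\]
The bounds for $H$ in \eqref{h2} follow from these estimates and $\|\nabla w\|_{3,\rm u}\le C$.
\end{proof}

\subsection{Existence}\label{ex}
Mollify $\sigma_0$ and $V_0$. Mollify $h_0$ with the same kernel and multiply it by a compactly supported cut-off with values in $[0,1]$. Restrict the Fourier transform of $w_0$ to an annulus. This preserves the bounds on the densities and does not increase $R$ or $\eps$.

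For such data $(\sigma,V)$ is smooth, and the classical local theory (see e.g.\ \cite{D04}) applies to \eqref{pert}. It gives a solution $(h,w)$ in every $H^m$, which continues as long as $w\in L_\infty(H^1)$ and $\nabla w\in L_1(L_\infty)$. The hypothesis of Proposition \ref{high} holds for small times, and \eqref{t3} improves it if $\eps_0$ is small. By continuity it holds throughout the lifespan. By \eqref{t2}, \eqref{h1} and \eqref{h2}, the solution is global.

All the estimates are uniform in the approximation. They bound $\sqrt t\,v$ in $L_\infty$, and they bound $\partial_tw=y+w\cdot\nabla V-V\cdot\nabla w$ in $L_2$, locally uniformly in $t>0$. Along a subsequence, the velocities converge in $L_{2,\rm loc}([0,\infty)\times\R^3)$ and the densities converge weakly-$*$. The limit solves (INS) in conservative form. It satisfies \eqref{t2}, \eqref{t3} and \eqref{h1}, and so belongs to the stated class. It also satisfies \eqref{h2}, which was deduced from \eqref{h1} and the equation at a fixed time.

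By \eqref{h1} and \eqref{h2}, $\int_s^t\|\nabla w\|_\infty\,\dd\tau\le C\eps^{1/4}(1+\log(t/s))$. So $v$ is $K$-admissible with $K=K(\rho_*,\rho^*,R)$. Lemma \ref{flow}(2) then gives $\rho(t)=\rho_0\circ X(0;t,\cdot)$, which proves the last assertion of Proposition \ref{patch}.

\subsection{Uniqueness}
Let $(\tilde\rho,\tilde v)$ be another solution in the class, and put $\zeta=\tilde v-v$. Let $E$ be the energy of Lemma \ref{gron} for $(\tilde\rho,\zeta)$; by assumption $E=O(\sqrt t)$. Lemma \ref{flow} with $U=v$ gives $\tilde\rho-\rho=\divg\xi$, where $\xi$ is generated by $\tilde\rho\zeta$. Since $\|\zeta\|_{L_4(0,t;L_3)}\le CE^{1/2}$, \eqref{xibd} yields
\[
t^{-1}\|\xi\|_2+t^{-3/4}\|\xi\|_3\le CE^{1/2}.
\]
For $t>0$ we have $\partial_t\zeta\in L_2$ and $\tilde v$ is bounded. We may therefore test the difference of the momentum equations with $\zeta$:
\[
\frac12\frac{\dd}{\dd t}\int\tilde\rho|\zeta|^2+\|\nabla\zeta\|_2^2=-\int\tilde\rho(\zeta\cdot\nabla v)\cdot\zeta+\int\xi\cdot\nabla\big((A+y+H)\cdot\zeta\big).
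\]
Rescale to $t\in[\frac34,1]$. The term with $A$ is at most $C\kappa\|\xi\|_2\|\zeta\|_{H^1}$. The term with $y$ is at most $C\|\xi\|_3\|\nabla y\|_2\|\nabla\zeta\|_2$. By \eqref{uloc}, the term with $H$ is at most $C\|\xi\|_2(\|H\|_\infty+\|\nabla H\|_{3,\rm u})\|\zeta\|_{H^1}$.

Do this on each interval $((3/4)^{j+1},(3/4)^j)$, $j\in\mathbb Z$, and scale back. By \eqref{h1} and \eqref{h2}, we obtain \eqref{gr} with $a=0$ and $\mu=C\kappa+\mu_1$, where $\int\mu_1^2\,\dd\tau/\tau\le C\eps^{1/2}$ on each such interval. For small $\eps_0$, \eqref{mu} holds. Lemma \ref{gron} gives $\zeta=0$. Then $\xi=0$, and $\tilde\rho=\rho$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{2d}]
It suffices to treat smooth data, with $\kappa=\|\nabla V\|_{L_2((2^{j-1},2^{j+1})\times\R^2)}$ on $(2^j,2^{j+1}]$. The general case follows by weak compactness, taking for $\kappa$ a pointwise limit along a subsequence.

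The energy equality gives the first bound in \eqref{2d1}. The second follows from \eqref{2d3} and $\|V\|_\infty^2\le C\|V\|_2\|\nabla^2V\|_2$. By scaling, it is enough to prove \eqref{2d2} and \eqref{2d3} at $t=1$. We work on an interval $(a,1)\subset(\frac12,1)$, which is shrunk finitely many times. Below, $L_pL_r$ denotes the space-time norm on this interval. Every asserted membership comes with the bound $C\kappa$, except for the undifferentiated $V$, where the bound is $C$.

\smallskip
\emph{The first two levels.} Test the momentum equation with $V_t$ and use the Stokes estimate. This gives
\begin{equation}\label{lev0}
\frac{\dd}{\dd t}\|\nabla V\|_2^2+c\|(V_t,\nabla^2V,\nabla\Pi)\|_2^2\le C\|\nabla V\|_2^4 .
\end{equation}
So $\nabla V\in L_\infty L_2$ and $V_t,\nabla^2V,\nabla\Pi\in L_2L_2$. Put $Z=\|V_t\|_2^2+\|\nabla V\|_2^2$. The Stokes estimate now gives $\|\nabla^2V\|_2^2+\|V\|_\infty^4\le CZ$. Differentiate the equation in $t$ and test with $V_t$:
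\begin{equation}\label{lev1}
\begin{split}
\frac12\frac{\dd}{\dd t}\int\sigma|V_t|^2+\|\nabla V_t\|_2^2&=-\int\sigma V\cdot\nabla(A\cdot V_t)-\int\sigma(V_t\cdot\nabla V)\cdot V_t\\
&\le\frac12\|\nabla V_t\|_2^2+C(1+Z)Z .
\end{split}
\end{equation}
Here we used $A=V_t+V\cdot\nabla V$ and Ladyzhenskaya's inequality. By Gr\"onwall's lemma, $A\in L_\infty L_2\cap L_2H^1$. The Stokes estimate then gives $\nabla^2V,\nabla\Pi\in L_\infty L_2\cap L_4L_4$, and hence $\nabla V\in L_4L_\infty$. Also $V$ is bounded.

\smallskip
\emph{Higher levels.} Put $\Pi_k=\bar D^k\Pi$. Commuting $\bar D$ with the equation gives
\begin{equation}\label{Ak}
\sigma A_{k+1}-\Delta A_k+\nabla\Pi_k=f_k,\qquad\divg A_k=g_k=\divg R_k,
\end{equation}
where $R_0=0$ and $R_{k+1}=\bar DR_k+(A_k-R_k)\cdot\nabla V$. Give a factor of index $j$ the weight $j+1$. By induction, $f_k$, $g_k$ and $R_k$ are sums of products of at least two factors, of total weight $k+1$. All factors are of the form $\nabla A_j$, with two exceptions: each product in $f_k$ has one factor $\nabla^2A_j$ or $\nabla\Pi_j$, and each product in $R_k$ has one factor $A_j$. Thus all indices are below $k$, and the index $k-1$ occurs only together with a single factor of index $0$.

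We prove by induction the statement
\[
(\mathrm H_k)\qquad\nabla A_j\in L_\infty L_2\quad\text{and}\quad A_{j+1},\nabla^2A_j,\nabla\Pi_j\in L_2L_2\qquad\text{for }j\le k .
\]
We know $(\mathrm H_0)$. Note that $(\mathrm H_k)$ implies $A_j\in L_\infty H^1$ for $1\le j\le k$. The stationary Stokes estimate for \eqref{Ak} and induction on $j$ then give
\begin{equation}\label{cons}
\nabla^2A_j,\nabla\Pi_j\in L_\infty(L_2\cap L_4),\qquad\nabla A_j\in L_\infty(L_2\cap L_\infty)\qquad(j<k).
\end{equation}
So $(\mathrm H_k)$ for all $k$ implies \eqref{2d2} and \eqref{2d3}.

Assume $(\mathrm H_{k-1})$. Then $g_k\in L_\infty L_2$, and $f_k$, $\nabla g_k$, $R_k$, $\nabla R_k$ belong to $L_2L_2$. So does $\bar DR_k$, apart from its terms of the form $V\nabla A_k$. For $k=1$ this follows from the first two levels. For $k\ge2$ it follows from H\"older's inequality, \eqref{cons} for $j\le k-2$, and the facts $A_{k-1}\in L_\infty L_4$, $\nabla A_{k-1}\in L_4L_4$.

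Let $\QQ=\mathrm{Id}-\PP$. The divergence free field $U=A_k-\QQ R_k$ belongs to $L_2L_2$ and satisfies
\[
\sigma\bar DU-\Delta U+\nabla\Pi_k=f_k+\nabla g_k-\sigma\bar D\QQ R_k .
\]
Since $V$ is bounded, $\|\bar D\QQ R_k\|_2\le\|\bar DR_k\|_2+C\|\nabla R_k\|_2$. Also $\|\nabla A_k\|_2\le\|\nabla U\|_2+\|g_k\|_2$. So the right side is at most $\beta(t)+C\|\nabla U\|_2$ in $L_2$, with $\|\beta\|_{L_2(a,1)}\le C\kappa$. Testing with $U_t$ and using the Stokes estimate gives
\[
\frac{\dd}{\dd t}\|\nabla U\|_2^2+c\|(U_t,\nabla^2U,\nabla\Pi_k)\|_2^2\le C\|\nabla U\|_2^2+C\beta^2 .
\]
Multiply by $(t-a)^2$ and use $\|\nabla U\|_2^2\le\|U\|_2\|\nabla^2U\|_2$. This yields $(\mathrm H_k)$ on a smaller interval.

\smallskip
\emph{Proof of \eqref{2d4}.} Let $\|V_0\|_{H^{1/2}}\le R$, and put $W=e^{T\Delta}V_0$. Then
\[
\|V_0-W\|_2\le CT^{1/4},\qquad\|\nabla W\|_2\le CT^{-1/4},\qquad\|\nabla W\|_\infty\le CT^{-3/4}.
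\]
Testing the equation with $V-W$ gives
\[
\frac12\frac{\dd}{\dd t}\int\sigma|V-W|^2+\|\nabla(V-W)\|_2^2=-\int\nabla W:\nabla(V-W)-\int\sigma(V\cdot\nabla W)\cdot(V-W).
\]
Hence $\int_0^T\|\nabla V\|_2^2\le C\sqrt T$. So $\kappa\le Ct^{1/4}$, and \eqref{2d2} gives \eqref{2d4} with $r=2$.

Let $\|V_0\|_{H^2}\le R$. For $t\ge1$, \eqref{2d2} suffices. Integrating \eqref{lev0} and \eqref{lev1} from $t=0$ gives $\|\nabla V\|_2+\|A\|_2\le C$ on $[0,2]$. So $\kappa\le C\sqrt t$ for $t\le1$. By \eqref{2d2} and \eqref{2d3}, $\|A_7\|_\infty\le Ct^{-7}$ and
\[
\|A_1\|_\infty\le C\|A_1\|_2^{3/5}\|\nabla^2A_1\|_4^{2/5}\le Ct^{-7/10}\le Ct^{-3/4}.
\]
Apply the Landau--Kolmogorov inequality to $A_1$ along trajectories, on $(t/2,t)$. It gives
\[
\|A_2\|_\infty\le C(t^{-7/10})^{5/6}(t^{-7})^{1/6}+Ct^{-17/10}\le Ct^{-7/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{endpoint}]
Suppose that the statement fails for some $\delta$ and $N$. Put $a(x)=\alpha\cos x_1$. For a matrix field $F\in C_c^\infty$ let $m=\PP\divg F$. Then $m\in L_2\cap\dot H^{-1}\cap\cE$ and $\|m\|_{BMO^{-1}}\le C\|F\|_\infty$.

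For small $\lambda>0$ let $(\rho^\lambda,v^\lambda)$ be the solution with momentum $\lambda m$. By \eqref{t1}, $v^\lambda/\lambda$ is bounded in $\cM$. By assumption, $\sqrt t\|v^\lambda\|_\infty\le CN\lambda\|F\|_\infty$. Lemma \ref{flow}(2) then gives $\|\rho^\lambda(t)-\rho_0\|_\infty=O(\lambda\sqrt t)$. So a weak limit $u\in\cM$ of $v^\lambda/\lambda$ satisfies
\[
u=e^{t\Delta}m-\cT(au),\qquad\sqrt t\|u(t)\|_\infty\le CN\|F\|_\infty .
\]
The Neumann series for $u$ also converges in $L_2(\R^+\times\R^3)$, where $\cT$ has norm at most $1$. Hence $U=\int_0^\infty e^{-t}u\,\dd t$ lies in $L_2$, is divergence free, and satisfies
\[
(1-\Delta)U+\PP(aU)=m,\qquad\|U\|_\infty\le CN\|F\|_\infty .
\]

Take a real Schwartz field $g$ such that $\hat g$ is supported in $\{|\eta|<\frac12\}$ and $\hat g(0)=e_2$. Let $\phi\in H^2$ be the divergence free solution of $(1-\Delta)\phi+\PP(a\phi)=\PP g$. By symmetry,
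\[
\Big|\int\nabla\phi:F\Big|=\Big|\int g\cdot U\Big|\le CN\|g\|_1\|F\|_\infty
\]
for all $F$. So $\nabla\phi\in L_1$. Therefore $\hat\phi$ is continuous on $\R^3\setminus\{0\}$, and $|\hat\phi(\eta)|\le C/|\eta|$. With $\PP_\eta$ the orthogonal projection onto $\eta^\perp$, we have
\begin{equation}\label{four}
(1+|\eta|^2)\hat\phi(\eta)=\PP_\eta\Big[\hat g(\eta)-\frac\alpha2\big(\hat\phi(\eta-e_1)+\hat\phi(\eta+e_1)\big)\Big].
\end{equation}
As $\eta\to0$, this gives
\[
\hat\phi(\eta)=\PP_\eta c+o(1),\qquad c=e_2-\frac\alpha2\big(\hat\phi(e_1)+\hat\phi(-e_1)\big)\in\R^3 .
\]
Now write \eqref{four} at $e_1+\eta$. Since $\hat\phi$ is continuous at $e_1$ and $2e_1$, and $\alpha\ne0$, the vector $\PP_{e_1}\PP_\eta c$ has a limit as $\eta\to0$. So it does not depend on the direction of $\eta$. But $\PP_\eta c$ ranges over the whole sphere with diameter $[0,c]$. Hence $c=0$, and $\hat\phi$ extends continuously by $\hat\phi(0)=0$.

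The bounded sequence $b_k=|\hat\phi(ke_1)|$, $k\in\mathbb Z$, now satisfies $b_0=0$ and, by \eqref{four}, $b_k\le\frac\alpha2\sup_jb_j$ for $k\ne0$. So it vanishes identically. Then $c=e_2$, a contradiction.
\end{proof}

\end{document}
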